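\documentclass[11pt,letterpaper]{amsart}

\usepackage{amsmath,amssymb,amsfonts}
\usepackage[colorlinks=true,linktocpage,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{question}{Question}
\newtheorem*{theorem_intro}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\IA}{\mathbb A}
\newcommand{\IC}{\mathbb C}
\newcommand{\IP}{\mathbb P}
\newcommand{\Ga}{\mathbb G_a}
\newcommand{\fh}{\mathfrak h}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\PGL}{PGL}

\title[Cremona subgroups contained in no maximal one]{An elementary construction of Cremona subgroups contained in no maximal one}
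\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $n\geq4$ we write down a subgroup $\PGL_2\times\Ga^2$ of $\Bir(\IP^n)$ that lies in no maximal connected algebraic subgroup. This gives a short proof of theorems of Fanelli--Floris--Zimmermann and Koll\'ar. The argument uses textbook facts on linear algebraic groups and the irrationality of an elliptic curve.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

This note concerns the inclusions between connected algebraic subgroups of the complex Cremona group $\Bir(\IP^n)$.

For $n=2$ these subgroups were classified by Enriques \cite{Enr}, and for $n=3$ by Umemura, in a series of papers including \cite{Ume85}; see \cite{BFT23} for an approach through the Minimal Model Program. One reads off from the classifications that each of them lies in a maximal connected algebraic subgroup. This led Blanc to the following problem, recorded in \cite{FFZ}.

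\begin{question}
Does the same property hold in $\Bir(\IP^n)$ for all $n$?
\end{question}

If $C$ is a curve of positive genus, the property fails for $C\times\IP^1$ by Fong \cite{Fon24}, and for all $C\times\IP^m$, $m\geq1$, by Fong and Zikas \cite{FZ23}. Fanelli, Floris and Zimmermann \cite{FFZ} answered the Question in the negative for $n\geq5$. They analyse the equivariant birational geometry of $\IP^1$-bundles over a threefold which is stably rational but not rational \cite{BCSS85,SB04}. Koll\'ar \cite{Kol24} then replaced much of the birational geometry by a study of unipotent subgroups, and also settled the case $n=4$. He describes the overgroups of $\Aut^\circ(\IP_X(\mathcal O_X\oplus L))$ for $L$ very ample, assuming that $\Aut^\circ(X)$ is already known to be maximal in $\Bir(X)$. In his examples this maximality is supplied by Umemura's classification, by the work of Floris and Zikas \cite{FlZ24}, or by the irrationality of a threefold.

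We give a direct proof which covers all $n\geq 4$ at once.

\begin{theorem_intro}
For every $n\geq4$, the group $\Bir(\IP^n)$ has a connected algebraic subgroup $G\simeq\PGL_2\times\Ga^2$ which is contained neither in a maximal connected algebraic subgroup nor in a maximal algebraic subgroup.
\end{theorem_intro}

The group $G$ acts on the rational variety
\[
Y=\{y^2+xz=t^3-t\}\times\IA^{n-3},
\]
with $\PGL_2$ preserving the quadratic form $y^2+xz$, and $\Ga^2$ translating the first coordinate of $\IA^{n-3}$ by $a+bt$. Let $H$ be a connected algebraic subgroup of $\Bir(Y)$ containing $G$. We make no attempt to determine $H$, and only observe three things.
\begin{enumerate}
\item The function $t$ is $H$-invariant. The reason is that the fixed locus of a maximal torus of $\PGL_2$ maps onto an elliptic curve, along which the centraliser of the torus cannot move points.
\item The group $H$ is not reductive. Otherwise an $\mathfrak{sl}_2$-triple would produce the translations by all powers of $t$ inside $H$.
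\item A non-reductive group with a non-constant invariant function can always be enlarged: multiply the centre of its unipotent radical by polynomials in that function.
\end{enumerate}
Thus the proof needs no maximal subgroup to start from, no irrationality theorem beyond the case of curves, and no construction of equivariant $\IP^1$-bundle models.

The closest earlier work is \cite{Kol24}, from which we take the emphasis on the unipotent radical. The first factor of $Y$ is an affine chart of an Umemura quadric fibration (see \cite{BFT23,FlZ24}), and $\IP^1$-bundles over these fibrations already appear in \cite[Example~6]{Kol24}. Enlarging a group by adding translations along the fibres is the last step of \cite{FZ23,FFZ,Kol24}, and the products of an additive action with invariant functions are the \emph{replicas} of \cite{AFKKZ13}. Irrational fixed curves are a classical conjugacy invariant in $\Bir(\IP^2)$, see \cite{DI09}, and the tangent space computation in (1) is a variant of a standard argument on centraliser orbits, cf.\ \cite{Ric82}. What we add is that steps (1) and (2) can replace the description of the overgroups.

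\section{Preliminary results}

The ground field is $\IC$. Varieties are irreducible and need not be projective. Algebraic groups need not be connected.

\subsection{Rational actions}
Following \cite{Dem70}, an \emph{algebraic subgroup} of $\Bir(Y)$ is an algebraic group with a faithful rational action on $Y$. If an algebraic group acts regularly on a variety birational to $Y$, its quotient by the kernel of the action is such a subgroup. We use two standard results.
\begin{itemize}
\item (Regularisation.) For every algebraic subgroup $H\subseteq\Bir(Y)$ there is an $H$-equivariant birational map from $Y$ to a variety on which $H$ acts regularly \cite{Wei55}, \cite[Theorem~1]{Ros56}.
\item (Linearity.) If $Y$ is rational, every algebraic subgroup of $\Bir(Y)$ is linear \cite[Remark~2.21]{BF13}.
\end{itemize}

\begin{lemma}\label{lem:model}
Let $G\subseteq H$ be algebraic subgroups of $\Bir(Y)$, with $G$ acting regularly on $Y$. Let $\varphi\colon Y\dashrightarrow W$ be a regularisation of $H$. Then $G$ is a closed subgroup of $H$, and $\varphi$ restricts to a $G$-equivariant open immersion on a dense $G$-stable open subset $U\subseteq Y$.
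\end{lemma}
\begin{proof}
The graph of the inclusion $G\to H$ is the stabiliser in $G\times H$ of the closure of the graph of $\varphi$. It is therefore closed, and in characteristic zero this makes the inclusion a closed immersion of algebraic groups. Let $U$ be the largest open set on which $\varphi$ is an open immersion. It is $G$-stable because $G$ acts by automorphisms on both $Y$ and $W$, compatibly with $\varphi$.
\end{proof}

\subsection{Linear algebraic groups}
Let $H$ be a linear algebraic group, with identity component $H^\circ$ and Lie algebra $\fh$. The following facts are classical; see \cite{Bor91} for (L1) and (L2), and \cite[Theorem~3.3.1]{CM93} for (L3).
\begin{itemize}
\item[(L1)] The centraliser in $H^\circ$ of a torus $T\subseteq H^\circ$ is connected, and its Lie algebra is $\fh^T$. Like every connected linear group, it is a unirational variety.
\item[(L2)] If $H^\circ$ is not reductive, the centre of its unipotent radical is a non-zero vector group. It is normal in $H$, and $H$ acts linearly on it by conjugation.
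\item[(L3)] (Jacobson--Morozov.) If $H^\circ$ is reductive and $\partial\in\fh$ spans the Lie algebra of a subgroup isomorphic to $\Ga$, there are $\eta,\zeta\in\fh$ with $[\partial,\zeta]=\eta$ and $[\eta,\partial]=2\partial$.
\end{itemize}

Suppose that $H$ acts regularly and faithfully on a variety $W$. Differentiating the action $h\cdot f=f\circ h^{-1}$ on functions identifies $\fh$ with a Lie algebra of regular vector fields on $W$, hence of derivations of $\IC(W)$. We have
\begin{equation}\label{eq:Ad}
h\cdot(\xi f)=(\Ad(h)\xi)(h\cdot f)\qquad\text{for } h\in H,\ \xi\in\fh,\ f\in\IC(W),
\end{equation}
and $f$ is $H^\circ$-invariant if and only if $\xi f=0$ for all $\xi\in\fh$.

\section{Enlarging a non-reductive group}

This section provides the criterion by which we recognise that a subgroup is not maximal.

\begin{proposition}\label{prop:enlarge}
Let $H$ be a linear algebraic group acting regularly and faithfully on a variety $W$. Assume that $H^\circ$ is not reductive and fixes a non-constant function $t\in\IC(W)$. Then $H$ is contained in an algebraic subgroup $H'\subseteq\Bir(W)$ with $\dim H'>\dim H$, which is connected if $H$ is.
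\end{proposition}
\begin{proof}
The $H$-orbit of $t$ is finite, and its elementary symmetric functions are not all constant, since $t$ is transcendental over $\IC$. So there is a non-constant $H$-invariant function $f\in\IC(W)$. The open set where $f$ is regular is $H$-stable, and we replace $W$ by it.

Let $A$ be the vector group given by (L2), set $d=\dim H$, and let $A_d$ be the vector space of polynomial maps $\IC\to A$ of degree at most $d$. The group $H$ acts linearly on $A_d$ by $({}^h\alpha)(s)=h\alpha(s)h^{-1}$. For $\alpha\in A_d$ and $w\in W$, put
\[
\alpha*w=\alpha(f(w))\cdot w.
\]
Since $f$ is invariant under $H\supseteq A$, we have
\[
\alpha*(\beta*w)=(\alpha+\beta)*w,\qquad h\cdot(\alpha*w)=({}^h\alpha)*(h\cdot w).
\]
Hence $A_d\rtimes H$ acts regularly on $W$. Its image $H'$ in $\Bir(W)$ is an algebraic subgroup containing $H$, and is connected if $H$ is.

Fix $0\neq v\in A$, and let $P\in\IC[s]$ be a non-zero polynomial of degree at most $d$. A general point $w\in W$ is not fixed by $v$ and satisfies $P(f(w))\neq0$. Its stabiliser in $\IC v\simeq\Ga$ is a proper closed subgroup, hence trivial, so $(Pv)*w\neq w$. Therefore the $(d+1)$-dimensional subgroup $\{Pv\mid\deg P\leq d\}$ of $A_d$ injects into $H'$, and $\dim H'>d$.
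\end{proof}

\section{A family of quadrics with an elliptic curve of fixed points}

We now define the group $G$ and show that all its overgroups satisfy the hypotheses of Proposition~\ref{prop:enlarge}.

\begin{definition}\label{def:G}
Let $n\geq4$. Write traceless $2\times2$ matrices as $M=\left(\begin{smallmatrix}y&x\\z&-y\end{smallmatrix}\right)$, so that $-\det M=y^2+xz$, and set
\[
Y=\{(M,t,u)\in\mathfrak{sl}_2\times\IA^1\times\IA^{n-3}\mid y^2+xz=t^3-t\}.
\]
The group $G=\PGL_2\times\Ga^2$ acts faithfully on $Y$ by
\[
(\gamma,a,b)\cdot(M,t,u)=(\gamma M\gamma^{-1},\,t,\,u_1+a+bt,\,u_2,\dots,u_{n-3}).
\]
We denote by $T\subset\PGL_2$ the diagonal torus.
\end{definition}

Solving the equation for $z$ shows that $Y$ is a rational variety of dimension $n$. The function $t$ is $G$-invariant, and the fixed locus of $T$ is
\[
Y^T=\{x=z=0\}=E\times\IA^{n-3},\qquad E=\{y^2=t^3-t\},
\]
where $E$ is an affine curve of genus one. If $t^3-t\neq0$, then $M$ has distinct eigenvalues and can be diagonalised. Thus $G\cdot Y^T$ contains the dense open set $\{t^3-t\neq0\}$.

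\begin{proposition}\label{prop:over}
Let $H$ be a connected algebraic subgroup of $\Bir(Y)$ containing $G$. Then:
\begin{enumerate}
\item\label{over:1} the function $t$ is $H$-invariant;
\item\label{over:2} the group $H$ is not reductive.
\end{enumerate}
\end{proposition}
\begin{proof}
Since $Y$ is rational, $H$ is linear. Take $W$ and $U$ as in Lemma~\ref{lem:model}, and regard $U$ as an open subset of both $Y$ and $W$. The functions $\xi t$, for $\xi\in\fh$, are regular on $U$.

\eqref{over:1} Let $p\in U^T$. We claim that the linear form
\[
\lambda\colon\fh\to\IC,\qquad \xi\mapsto(\xi t)(p)
\]
is zero. As $T$ fixes both $p$ and $t$, the form $\lambda$ is $T$-invariant by \eqref{eq:Ad}. So it vanishes on every weight space of $\fh$ of non-trivial weight, and it remains to consider $\fh^T$. By (L1), this is the Lie algebra of the centraliser $Z$ of $T$ in $H$. The orbit $Z\cdot p$ consists of $T$-fixed points. On the open neighbourhood $Z'=\{c\in Z\mid c\cdot p\in U\}$ of the identity, the orbit map therefore gives a morphism
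\[
Z'\longrightarrow U^T\subseteq E\times\IA^{n-3}\longrightarrow E.
\]
This morphism is constant, because $Z'$ is unirational and $E$ has genus one. In particular $c\mapsto t(c\cdot p)$ is constant on $Z'$. Differentiating at the identity shows that $\lambda$ vanishes on $\fh^T$, which proves the claim.

Hence every function in the space $\{\xi t\mid\xi\in\fh\}$ vanishes on $U^T$. This space is $G$-stable by \eqref{eq:Ad}, so its elements vanish on $G\cdot U^T=U\cap(G\cdot Y^T)$, which is dense in $U$. Thus $\xi t=0$ for all $\xi\in\fh$, and $t$ is $H$-invariant.

\eqref{over:2} Put $\partial=\partial/\partial u_1$. The vector fields $\partial$ and $t\partial$ generate the two factors of $\Ga^2\subset G$, so they belong to $\fh$. Suppose that $H$ is reductive, and choose $\eta,\zeta\in\fh$ as in (L3). By \eqref{over:1}, the derivations $\partial,\eta,\zeta$ annihilate $t$, so powers of $t$ can be pulled out of their brackets. This gives
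\[
t\eta=[t\partial,\zeta]\in\fh\qquad\text{and}\qquad[t\eta,t^k\partial]=2t^{k+1}\partial\quad\text{for all }k\geq0.
\]
By induction, $t^k\partial\in\fh$ for all $k\geq0$. These vector fields are linearly independent over $\IC$, contradicting $\dim\fh<\infty$.
\end{proof}

\section{Proof of Main Theorem}

\begin{proof}[Proof of Main Theorem]
Let $n\geq4$, take $Y$ and $G$ as in Definition~\ref{def:G}, and identify $\Bir(Y)$ with $\Bir(\IP^n)$ through a birational map. Let $H$ be any algebraic subgroup of $\Bir(Y)$ containing $G$. It is linear, and $G\subseteq H^\circ$ by Lemma~\ref{lem:model}, since $G$ is connected. By Proposition~\ref{prop:over}, the group $H^\circ$ fixes $t$ and is not reductive. Proposition~\ref{prop:enlarge}, applied to a regularisation of $H$, yields an algebraic subgroup $H'\supsetneq H$ of $\Bir(Y)$, which is connected if $H$ is. So $H$ is not maximal among algebraic subgroups and, if it is connected, it is not maximal among connected ones.
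\end{proof}

\begin{remark}
Conjugates of maximal subgroups are maximal, so no conjugate of $G$ lies in a maximal subgroup either. By the classifications of Enriques and Umemura, the bound $n\geq4$ in the statement about maximal connected subgroups is optimal. In our construction it is what makes room for the coordinate $u_1$.
\end{remark}

\end{document}
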